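\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{float}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Partial geometries with an abelian Singer group and the van Lint--Schrijver geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that an abelian group acts regularly on the points of a proper partial geometry $pg(s,t,\alpha)$. We prove that its order is a prime power or has the form $2^ap^b$, where $p$ is an odd prime and $2^a<p^b$. In the prime power case, either the geometry is the $pg(5,5,2)$ of van Lint and Schrijver, or its parameters belong to one explicit family. The van Lint--Schrijver geometry is the only example with $s=t$. It is also the only example of rigid type for which $\alpha$ is even, or the number of points is odd or a prime power.
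\end{abstract}

\section{Introduction}

A {\em partial geometry} $pg(s,t,\alpha)$ \cite{Bose} is a finite incidence structure with $s+1$ points on each line and $t+1$ lines through each point, such that
\begin{enumerate}
\item two points lie on at most one line;
\item a point outside a line $L$ is collinear with exactly $\alpha$ points of $L$.
\end{enumerate}
It has $v=(s+1)(st+\alpha)/\alpha$ points. Collinearity defines a strongly regular graph of valency $s(t+1)$, in which two non-adjacent vertices have $\alpha(t+1)$ common neighbours. The geometry is {\em proper} if $1<\alpha<\min(s,t)$.

A {\em Singer group} is a group of automorphisms acting regularly on the points. A geometry with an abelian Singer group is of {\em rigid type} if all lines have trivial stabilizer in this group, of {\em spread type} if no line does, and of {\em mixed type} otherwise \cite{DW}.

The known proper examples of spread type come from maximal arcs and from Mathon's perp-system \cite{perp}. Their parameters are the case $m=1$ of
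\begin{equation}\label{family}
s+1=q^m,\qquad t=(d-1)\frac{q^{m+1}-1}{q-1},\qquad \alpha=(d-1)\frac{q^m-1}{q-1},
\end{equation}
where $1<d<q$ are powers of the same prime. No example of mixed type is known. The only known example of rigid type is the $pg(5,5,2)$ of van Lint and Schrijver \cite{vLS}. A second $pg(5,5,2)$ was found by Crnkovi\'c, \v{S}vob and Tonchev \cite{CST} and by Kr\v{c}adinac \cite{Kr}, but its automorphism group is intransitive. It is natural to ask whether the construction of \cite{vLS} has an analogue with other parameters.

Generalized quadrangles ($\alpha=1$) with an abelian Singer group were described by De Winter and Thas \cite{DWT}. De Winter \cite{DW} proved that a proper $pg(s,t,2)$ of rigid type is the van Lint--Schrijver geometry. Leung, Ma and Schmidt \cite{LMS} showed that every other proper $pg(s,t,2)$ with an abelian Singer group has the parameters (\ref{family}) with $d=3$ and $m=1$. De Winter, Kamischke, Neubert and Wang \cite{DKNW} examined the rigid type for $\alpha\le 1000$ with the help of a computer, and were left with four undecided parameter sets. They conjectured that a geometry of rigid type has a power of $2$ or a power of $3$ as its number of points. They also raised, without conjecturing it, the stronger possibility that the van Lint--Schrijver geometry is the only one.

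In this paper we treat all $\alpha$ and all three types. We show that $v$ is a prime power or $v=2^ap^b$ with $p$ an odd prime and $1<2^a<p^b$. If $v$ is a prime power, then the van Lint--Schrijver geometry is the only example outside the family (\ref{family}), and the only one of rigid type. With no assumption on $v$, it is the only example with $s=t$, and the only one of rigid type with $\alpha$ even. In particular, none of the four parameter sets left open in \cite{DKNW} occurs. The conjecture of \cite{DKNW} is not settled in full: the case $v=2^ap^b$ with $2^a<p^b$ and $\alpha$ odd remains open. In every other case we obtain the stronger statement.

Section~\ref{chars} collects the basic identities. Section~\ref{mixed} treats orders with several prime divisors, starting from a theorem of Ma on Hall subgroups. Section~\ref{pgroups} treats $p$-groups, by solving a system of Diophantine equations. The results are stated in Theorem~\ref{main}, whose proof uses no computer.

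\section{Character sums and parameters}\label{chars}

From now on, $\cS$ is a proper $pg(s,t,\alpha)$ whose points are identified with the elements of an abelian Singer group $G$, written multiplicatively. Put
\[
k=s+1,\qquad r=t+1,\qquad \theta=s-\alpha,\qquad \Delta=r+\theta=k+r-1-\alpha .
\]
Then $\Delta>k$, $\Delta>r$ and $v\alpha=k(kr-\Delta)$.

We regard subsets of $G$ as elements of $\Z[G]$. The coefficient of $g$ in $X$ is written $X(g)$, and $X^{(u)}=\sum_g X(g)g^u$. Let $D$ be the set of points $g\ne1$ collinear with $1$. The sum of the lines through $1$ is $M=r+D$. Let $Z$ be the set of characters $\chi\in\widehat G$ with $\chi(M)=0$, and let $F$ be the set of the remaining nontrivial characters. The next two lemmas are essentially known \cite{DW,DKNW,LMS,Ma84}.

\begin{lem}\label{basic}
\begin{enumerate}
\item Every line $L$ satisfies $ML=\Delta L+\alpha G$. We have $\chi(M)=\Delta$ for $\chi\in F$, and $\chi(L)=0$ for $\chi\in Z$.
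\item If $\gcd(u,v)=1$, then $D^{(u)}=D$ and $Z^{(u)}=Z$.
\item The numbers $w=kr/\Delta$ and $E=v/\Delta$ are integers, $E\alpha=k(w-1)$, and $E>k$. In particular $v>k^2$.
\item The integer $\sigma=w-\alpha-1$ satisfies
\[
k-w=\theta-\sigma=k\theta/\Delta,\qquad 1\le\sigma\le\theta-1,\qquad \alpha\mid(\theta+1)\sigma .
\]
\item The integers $v$, $\Delta$ and $E$ have the same prime divisors.
\end{enumerate}
\end{lem}

\begin{proof}
The coefficient of $g$ in $ML$ is $\alpha$ if $g\notin L$, and $r+s=\Delta+\alpha$ if $g\in L$. Summing over the lines through $1$ gives $M^2=\Delta M+\alpha rG$, and part 1 follows. All $\chi(M)$ are rational, so Galois conjugation gives part 2.

By Fourier inversion,
\begin{equation}\label{inv}
\sum_{\chi\in F}\chi(g)=E\,M(g)-w\qquad(g\in G).
\end{equation}
The left side is an algebraic integer, and $M(g)$ takes both of the values $0$ and $1$. Thus $w$ and $E$ are integers. The formula for $v$ gives $E\alpha=k(w-1)$. The equalities in part 4 follow from the definitions, and $0<k\theta/\Delta<\theta$ gives the bounds on $\sigma$. Hence $w-1>\alpha$ and $E>k$. Modulo $\alpha$ we have $0\equiv k(w-1)\equiv(\theta+1)\sigma$.

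Part 5 is a theorem of Ma \cite{Ma84} (see also \cite{DKNW}). It states that if a strongly regular Cayley graph on an abelian group of order $v$ is connected and has connected complement, and its restricted eigenvalues differ by $\Delta$, then $v$, $\Delta^2$ and $v^2/\Delta^2$ have the same prime divisors. It applies since $0<\alpha<s$.
\end{proof}

\begin{lem}\label{lines}
Every line is a coset of a subgroup or has trivial stabilizer. We have $r\ge k$, and if $r=k$ then $\cS$ is of rigid type. If $\cS$ is of rigid type, then $D$ contains no involution, $r=xk$, and $M=\sum_{i=1}^xL_iL_i^{(-1)}$, where $L_1,\dots,L_x$ represent the line orbits.
\end{lem}

\begin{proof}
Suppose that $Lh=L$ with $h\ne1$. For $g_1,g_2\in L$, the line $Lg_1^{-1}g_2$ contains $g_2$ and $g_2h$, so it equals $L$. Hence $L$ is a coset of its stabilizer. A line $L$ with trivial stabilizer has $k$ translates through $1$, with sum $LL^{(-1)}$. If there is no such line, then $M$ is a sum of subgroups of order $k$. As $F\neq\emptyset$, this gives $k\mid\Delta$, so $\Delta\ge2k$ and $r>k$. Finally, an involution $g\in D$ fixes the line joining $1$ and $g$.
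\end{proof}

\begin{lem}\label{square}
If $s=t$, then $\alpha$ is even.
\end{lem}

\begin{proof}
Here $M=LL^{(-1)}$ for a line $L$. By Lemma~\ref{basic}, every $g\notin L$ has exactly $\alpha$ expressions $g=g_1g_2g_3^{-1}$ with $g_i\in L$. If $\alpha$ is odd, one of them is fixed by interchanging $g_1$ and $g_2$. Then $g=g_1^2g_3^{-1}$ with $g_1\ne g_3$. Thus $v-k\le k(k-1)$, contrary to $v>k^2$.
\end{proof}

\section{Groups whose order is not a prime power}\label{mixed}

Let $p$ be a prime divisor of $v$, and write $G=P\times N$, where $P$ is the Sylow $p$-subgroup. In this section $N\ne1$. Let $\Delta_p$ and $E_p$ be the $p$-parts of $\Delta$ and $E$, and put $\pi=\Delta/\Delta_p$ and $n=E/E_p$. Then $|P|=\Delta_pE_p$ and $|N|=\pi n$. For $g\in N$ and $1\ne\psi\in\widehat N$, define
\[
X(g)=\frac1{\Delta_p}\sum_{h\in P}M(gh),\qquad Y(g)=M(g),\qquad z(\psi)=\frac{|Z\cap\psi\widehat P|}{E_p}.
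\]
Let $z_0$ be the characteristic function of $Z$. The coefficients of $X$ have sum $\pi w$, and the orthogonality relations give
\begin{equation}\label{XY}
\psi(X)=\pi(1-z_0(\psi)),\qquad \psi(Y)=\Delta-\pi z(\psi)\qquad(\psi\ne1).
\end{equation}
By (\ref{XY}) and Fourier inversion, $nX(g)$ and $\pi z(\psi)$ are algebraic integers. So are $\Delta_pX(g)$ and $E_pz(\psi)$. Therefore $X$ and $z$ take integer values.

\subsection{Sylow subgroups of odd order}

The following lemma is a form of Ma's theorem on sub-partial difference sets \cite[Theorem 7.1]{Ma94}. We include a proof.

\begin{lem}\label{hall}
Let $p$ be odd. For all $g,g'\in N\setminus\{1\}$ and $\psi,\psi'\in\widehat N\setminus\{1\}$,
\[
|X(g)-X(g')|=|Y(g)-Y(g')|,\qquad |z(\psi)-z(\psi')|=|z_0(\psi)-z_0(\psi')| .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{basic}, the automorphism that inverts $P$ and fixes $N$ pointwise preserves $D$ and $Z$. Hence $X\equiv Y$ and $z\equiv z_0\pmod 2$. Outside the identity, $Y$ and $z_0$ take only the values $0$ and $1$. So both assertions hold with $\ge$ in place of $=$.

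For a function $f$ on $N$ or $\widehat N$, let $V(f)$ be the sum of $|f(g)-f(g')|^2$ over all ordered pairs of non-identity elements. Let $f$ be a real function on $N$ with sum $S$, and let $\widehat f(\psi)=\psi(f)$. By Parseval's identity, $V(f)$ and $V(\widehat f)/|N|$ are both equal to
\[
2\Big((|N|-1)\sum_{g\in N}f(g)^2-|N|f(1)^2-S^2+2Sf(1)\Big).
\]
Now (\ref{XY}) gives
\[
\pi^2V(z_0)=|N|V(X)\ge|N|V(Y)=\pi^2V(z)\ge\pi^2V(z_0),
\]
so equality holds in every term.
\end{proof}

\begin{prop}\label{large}
If $p$ is odd, then $|N|<|P|$.
\end{prop}

\begin{proof}
We must show that $|N|^2<v$.

{\em Case 1: $z(\psi)>0$ for all $\psi\ne1$.} Let $L$ be a line, and let $\mathfrak p$ be a prime ideal above $p$ in $\Z[e^{2\pi i/v}]$. For each $\psi\ne1$ there is $\eta\in\widehat P$ with $(\psi\eta)(L)=0$. The values of $\eta$ are $1$ modulo $\mathfrak p$, so $\psi(L)\equiv0\pmod{\mathfrak p}$. Fourier inversion on $N$ gives
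\[
|N|\cdot|L\cap gP|\equiv k\pmod p\qquad(g\in N).
\]
If $p\nmid k$, then $L$ meets every coset of $P$, and $|N|\le k$. If $p\mid k$, then each line through $1$ has at least three points in $P$. Since $\Delta<2r$, we get
\[
3r\le\sum_{h\in P}M(h)=\frac1{|N|}\sum_{\psi\in\widehat N}\psi(M)<\frac{kr}{|N|}+2r,
\]
and again $|N|\le k$. Thus $|N|^2\le k^2<v$.

{\em Case 2: $z(\psi_0)=0$ for some $\psi_0\ne1$.} Then $z_0(\psi_0)=0$, and Lemma~\ref{hall} gives $z=z_0$. By (\ref{XY}), $Y=X+(\Delta-\pi)-cN$ for some integer $c$. Put $\rho=\pi-\theta$ and
\[
M'=X-cN=\rho+(D\cap N).
\]
We have $\Delta_p(\rho+c)=\Delta_pX(1)\ge r=\Delta_p\rho+(\Delta_p-1)\theta$. As $\Delta_p\ge3$,
\begin{equation}\label{cbound}
c\ge(1-1/\Delta_p)\theta\ge2\theta/3 .
\end{equation}
The nontrivial character values of $M'$ lie in $\{0,\pi\}$, so those of $D\cap N$ lie in $\{-\rho,\theta\}$. The value at $\psi_0$ is $\theta>0$, and all the character values of $D\cap N$ add up to $0$. Hence $\rho\ge1$.

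The coefficients of $M'$ have sum $\pi w'$, where $w'=w-cn$. Therefore $M'^2=\pi M'+\frac{\pi w'(w'-1)}{n}N$. Comparing the coefficients of the identity, we obtain
\begin{equation}\label{local}
\phi:=\frac{\rho(\theta+1)}{\theta+\rho}=\frac{w'(n+1-w')}{n}\le\frac{(n+1)^2}{4n}.
\end{equation}
In particular $w'\ge1$. By Lemma~\ref{basic},
\begin{equation}\label{wbound}
cn\le cn+w'-1=w-1=\alpha+\sigma\le(\theta+2)\sigma\le(\theta+2)(\theta-1).
\end{equation}
If $\rho\ge\theta$, then $\phi\ge(\theta+1)/2$. Since $\theta\ge2$, (\ref{local}) then gives $n\ge2\theta$, and (\ref{wbound}) gives $4\theta^2/3\le\theta^2+\theta-2$, which is impossible. So $\rho<\theta$. We claim that
\begin{equation}\label{claim}
\pi\sigma\ge2\rho\theta .
\end{equation}

Let $\rho=1$. Then (\ref{claim}) holds unless $\sigma=1$. If $\sigma=1$, then $\alpha\mid\theta+1$. Also $\pi=\theta+1$ divides $\Delta$, which divides $k\theta$. So $\theta+1$ divides $k$ and $\alpha=k-\theta-1$. Thus $\alpha=\theta+1$, $k=2\theta+2$ and $\Delta_p=2\theta/(\theta-1)$. As $\Delta_p$ is odd, we get $\theta=3$, $\Delta=12$ and $E=10$, contrary to part 5 of Lemma~\ref{basic}.

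Let $2\le\rho<\theta$. Then $\phi\ge8/5$, so $n\ge5$. There are three possibilities.
\begin{itemize}
\item Suppose that $n=5$. Then $\phi\in\{8/5,9/5\}$, so $w'\ge2$, $\rho=2$ and $\theta\in\{3,8\}$. If $\theta=8$, then $\pi=10$ and $n$ have different prime divisors, which is impossible. If $\theta=3$, then $c\ge2$, and (\ref{wbound}) gives $11\le10$.
\item Suppose that $n\ge6$ and $\Delta_p=3$. Then $n\ge7$ and $w>cn\ge14\theta/3$. But $k\le r$ and $\theta<\pi<2\theta$ give $w\le r^2/\Delta=(3\pi-\theta)^2/(3\pi)<25\theta/6$, a contradiction.
\item Suppose that $n\ge6$ and $\Delta_p\ge5$. Then $c\ge\lceil4\theta/5\rceil$. Considering $\theta=3$, $\theta=4$ and $\theta\ge5$ in turn, we find
\[
\frac{2c(\theta+1)}{\theta(\theta+2)}\ge\frac{48}{35}>\frac{49}{36}\ge\frac{(n+1)^2}{n^2}.
\]
Hence $\sigma\ge cn/(\theta+2)\ge2\phi\theta/(\theta+1)=2\rho\theta/\pi$.
\end{itemize}
This proves (\ref{claim}). It follows that $r-\alpha>\Delta-k=\Delta\sigma/\theta\ge2\Delta_p\rho$. So the number $U=(\Delta_p-1)\theta=r-\Delta_p\rho$ satisfies $U^2>r(r-2\Delta_p\rho)>r\alpha$. By (\ref{cbound}) and (\ref{wbound}), $|N|=\pi n\le\Delta(w-1)/U$. Since $\Delta(w-1)<kr$,
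\[
|N|^2<\frac{\Delta^2(w-1)^2}{r\alpha}<\frac{\Delta k(w-1)}{\alpha}=v. \qedhere
\]
\end{proof}

Two different Sylow subgroups cannot both have order greater than $\sqrt v$. So if $v$ is not a prime power, then $v=2^ap^b$ with $p$ an odd prime and $1<2^a<p^b$.

\subsection{Groups of order $2^ap^b$}

\begin{prop}\label{even}
Let $v=2^ap^b$, where $p$ is an odd prime and $a,b\ge1$. If $\cS$ is of rigid type, then $\alpha$ is odd.
\end{prop}

\begin{proof}
Suppose that $\alpha$ is even. Since $\Delta=(x+1)k-1-\alpha$ is even, $k$ is odd. As $\Delta\mid xk^2$, we have $\Delta_2\mid x$, and so $\Delta_2k\le r$.

Let $Q$ be the Sylow $2$-subgroup. A sum of an odd number of roots of unity of $2$-power order is not zero, so $Z\cap\widehat Q=\emptyset$. Take $N=Q$. By (\ref{XY}), $X$ is constant on $Q\setminus\{1\}$, and by Lemma~\ref{hall} so is $Y$. Since $D$ contains no involution, $D\cap Q=\emptyset$.

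Now we use the integrality of $X$ and $z$ for the prime $2$. It shows that every coset of $Q$ meets $D$ in a multiple of $\Delta_2$ elements, and every coset of $\widehat Q$ meets $Z$ in a multiple of $E_2$ elements. Count the ordered pairs of distinct elements of $D$ lying in the same coset of $Q$. There are at least $(\Delta_2-1)sr$ such pairs, and each element of $Q\setminus\{1\}$ is the quotient of exactly $\alpha r$ of them. Hence
\begin{equation}\label{I1}
(|Q|-1)\alpha\ge(\Delta_2-1)s .
\end{equation}

By (\ref{inv}), $|Z|=E\theta+w-1=E(\theta+1)s/k$, and $\sum_{\chi\in Z}\chi(g)$ equals $w-1$ or $w-1-E$ for $g\ne1$. Thus $(Z-w+1)(Z-w+1+E)=\mu\widehat G$ in $\Z[\widehat G]$, where
\[
\mu=|Z|+(w-1)(w-1-E)=E(\theta+1)(k-w)/k .
\]
So each element of $F$ is a quotient of two elements of $Z$ in exactly $\mu$ ways. The same count for $Z$ and $\widehat Q$ gives
\begin{equation}\label{I2}
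(|Q|-1)(k-w)\ge(E_2-1)s .
\end{equation}
By (\ref{I1}) and (\ref{I2}),
\[
(|Q|-1)\theta\le(|Q|-\Delta_2)s=\Delta_2(E_2-1)s\le\Delta_2(|Q|-1)(k-w).
\]
As $k-w=k\theta/\Delta$, this says that $\Delta\le\Delta_2k\le r$, a contradiction.
\end{proof}

\section{Groups of prime power order}\label{pgroups}

Let $v$ be a power of a prime $p$. Since $\Delta$ divides $kr$ and exceeds both $k$ and $r$, the prime $p$ divides $k$ and $r$. Hence $\alpha\equiv-1\pmod p$. Since $E\alpha=k(w-1)$ and $E>k$, we have $p\mid w-1$.

Let $A$, $B$, $C$ be the $p$-parts of $k$, $r$, $w-1$. All three exceed $1$. Write $k=A\kappa$, $r=Br'$ and $w-1=C\alpha'$. Then
\[
\Delta=AB,\qquad E=AC,\qquad w=\kappa r',\qquad \alpha=\kappa\alpha',\qquad C>\kappa .
\]
Put $j=A-r'$, so that $\theta=Bj$. Both $j$ and $\alpha'$ lie strictly between $0$ and $A$. Computing $w$ and $k-\alpha=\theta+1$ in two ways, we get
\begin{equation}\label{system}
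\kappa(A-j)=1+C\alpha',\qquad \kappa(A-\alpha')=1+Bj .
\end{equation}

\subsection{Lines of prime power size}

\begin{lem}\label{one}
If $\kappa=1$, then the parameters are given by {\rm(\ref{family})} with $q=BC$, $d=B$ and some $m\ge1$, and $\cS$ is not of rigid type.
\end{lem}

\begin{proof}
Eliminating $j$ from (\ref{system}) gives $(A-1)(B-1)=\alpha(q-1)$. Write $A=q^mA_0$, where $A_0$ is a power of $p$ with $1\le A_0<q$. Let $A_1$ be the power of $p$ with $1\le A_1<q$ and $A_1\equiv A_0B\pmod{q-1}$. Then $A_1+1\equiv A_0+B\pmod{q-1}$. Both sides lie between $2$ and $q$, so they are equal. If $A_0>1$, then $p\mid A_1+1$, so $A_1=1$, contrary to $A_0+B\ge4$. Thus $A=q^m$. The formulas for $\alpha$ and for $t=B-1+q\alpha$ follow. Since $B<A$, $k$ does not divide $r$.
\end{proof}

\subsection{Lines of other sizes}

Now let $\kappa>1$. Then $k\nmid v$, so $\cS$ is of rigid type and $k\mid r$. Write $B=bA$ and $r'=\kappa y$. Here $b$ is a power of $p$, possibly $1$, and
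\begin{equation}\label{Ay}
A=\kappa y+j,\qquad x=by .
\end{equation}

\begin{lem}\label{runge}
$A$ divides $C$.
\end{lem}

\begin{proof}
Otherwise $A=aC$, where $a>1$ is a power of $p$. Put $R=ab$, so that $B=RC$ and $0<b<R$. Subtracting the equations (\ref{system}) gives $\kappa(\alpha'-j)=C(\alpha'-Rj)$. Hence $\alpha'=j+Ce$ for an integer $e$, and (\ref{system}) becomes
\begin{equation}\label{two}
e(C-\kappa)=(R-1)j,\qquad (C+\kappa)j+1=C(a\kappa-Ce).
\end{equation}
Thus $e\ge1$, and $e\le a-1$ because $\alpha'<A$. Since $R-1\ge b(a-1)$, it follows that $bj\le C-\kappa$. As $\kappa>1$, the second equation now shows that $0<a\kappa-Ce<C$. So $C\nmid a$, and therefore $a\mid C$.

By (\ref{Ay}) and (\ref{two}), $\kappa(y+e)=(a+e)C-Rj$, so $a$ divides $y+e$. Define the positive integers
\[
\tau=(y+e)/a,\qquad h=\kappa-Ce/a,\qquad f=be,\qquad u=bj .
\]
In terms of these, our equations read
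\begin{gather}
f(C-\kappa)=(R-1)u,\qquad (C+\kappa)u+b=RCh,\qquad Cf=R(\kappa-h),\label{rel1}\\
\kappa x=RC-u,\qquad x+f=R\tau,\qquad u=C-(\tau-1)\kappa-h.\label{rel2}
\end{gather}
Since $u\le C-\kappa$ and $h<\kappa$, we have $\tau\ge2$.

{\em Suppose that $\tau=2$.} Put $m=R-f<R$. Substituting $u=C-\kappa-h$ in the first equation of (\ref{rel1}) gives $(R-1)h=(m-1)(C-\kappa)$. So $m\ge2$. With $\nu=h/(m-1)$ we have
\[
C-\kappa=(R-1)\nu,\qquad u=(R-m)\nu,\qquad mC=R(R+m-2)\nu .
\]
The second equation of (\ref{rel1}) becomes
\[
b=\nu^2\left(R(R+m-2)\,\frac{(m-3)R+2m}{m}+(R-1)(R-m)\right).
\]
If $m\ge3$, then the fraction is at least $m-1$ and $\nu\ge1/(m-1)$, so $b>R$. If $m=2$, then $\nu\ge1$, and the expression in parentheses equals $13/2$ for $R=3$, equals $6$ for $R=4$, and is negative for $R\ge5$. All these cases contradict $0<b<R$.

{\em Suppose that $\tau\ge3$.} In the manner of Runge's method, we show that the integer
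\[
J=f(x+1-2\tau)-(R-1)(R-2)
\]
lies strictly between $0$ and $1$. Put
\[
\delta=\frac\kappa C,\qquad \varepsilon=\frac b{C^2},\qquad \lambda=\frac f{R-1}=\frac u{C-\kappa},\qquad \xi=\lambda-\delta .
\]
By (\ref{rel1}) and (\ref{rel2}),
\begin{equation}\label{real}
Rh/C=(1-\delta^2)\lambda+\varepsilon,\qquad R\xi=\lambda\delta^2-\varepsilon,\qquad \delta x=R-\lambda(1-\delta).
\end{equation}
The last two equations give $\lambda x-R=\lambda\delta+\lambda^2-\lambda-(\lambda\xi+\varepsilon)/\delta$. Substituting $\tau=(x+f)/R$ in $J$, we obtain
\begin{align}
\frac{RJ}{R-1}&=(R-2)(\lambda x-R)+R\lambda-2(R-1)\lambda^2\notag\\
&=2\lambda(1-\delta)-R\lambda\xi-\frac{(R-2)(\lambda\xi+\varepsilon)}{\delta}.\label{J}
\end{align}

We estimate the terms. Since $\tau\ge3$, (\ref{rel2}) gives $0<\lambda(1-\delta)=u/C<1-2\delta$. Hence $\delta<1/2$, and $\lambda<1/2$ if $\delta\ge1/3$. If $\delta<1/3$, then (\ref{real}) gives $\lambda<R\delta/(R-\delta^2)<1/2$ as well. From $b\le u<C$ we get $\varepsilon<\delta$. The first equation of (\ref{real}) now shows that $R<C$. Both are powers of $p$, so $R/C\le1/2$. By (\ref{two}), $C$ divides $\kappa j+1$, so $\kappa j\ge C-\kappa$, that is, $\lambda\ge b/\kappa$. Therefore
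\[
\frac{R\varepsilon}{\delta}=\frac RC\cdot\frac b\kappa\le\frac\lambda2 .
\]
Since $R\xi<\lambda\delta^2$, the expression (\ref{J}) is greater than
\[
\lambda\left(2-2\delta-\lambda\delta^2-\lambda\delta-\tfrac12\right)>\lambda/8>0 .
\]
Since $R\xi>-\varepsilon$, we have $\lambda\xi+\varepsilon>0$, and (\ref{J}) is less than $2\lambda(1-\delta)+\lambda\varepsilon<2\lambda<1$. So $0<J<1$, which is impossible.
\end{proof}

\begin{lem}\label{three}
The triple $(s,t,\alpha)$ is $(5,5,2)$, $(11,23,3)$ or $(39,39,15)$.
\end{lem}

\begin{proof}
As $A$ divides $B$ and $C$, (\ref{system}) gives $\kappa j\equiv\kappa\alpha'\equiv-1\pmod A$. So $\alpha'=j$. Put $h=\kappa-bj$. By (\ref{Ay}), the second equation of (\ref{system}) becomes
\begin{equation}\label{pell}
yh(h+bj)=bj^2+1 ,
\end{equation}
and in particular $h\ge1$.

Let $(h,j)$ be any solution of (\ref{pell}) in positive integers, and put $j'=j-yh$ and $h'=h-bj'$. Then $(h+bj)j'=hj-1$ and $jh'=hj'+1$. If $j'=0$, then $h=j=y=1$. Otherwise $0<j'<j$, $h'>0$, and
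\[
yh'(h'+bj')=h'(j-j')=bj'^2+1 ,
\]
so $(h',j')$ is a smaller solution. By descent, $y=1$. Reversing the steps shows that
\[
j=U_{m-1},\qquad \kappa=U_m-U_{m-1},\qquad A=U_m
\]
for some $m\ge2$, where $U_0=0$, $U_1=1$ and $U_{i+1}=(b+2)U_i-U_{i-1}$.

If $m=2$, then $b$ and $b+2$ are powers of $p$, so $b\in\{1,2\}$. This gives the first two triples. For $m\ge3$ we use the factorizations
\[
U_{2i}=U_i\big((b+2)U_i-2U_{i-1}\big),\qquad U_{2i+1}=(U_{i+1}-U_i)(U_{i+1}+U_i).
\]
In each of them the first factor is the smaller one and exceeds $1$. Consecutive terms of the sequence are coprime, so the greatest common divisor of the two factors divides $2$. As $U_m$ is a prime power, the first factor equals $2$. This happens only for $m=3$ and $b=1$, which gives the third triple.
\end{proof}

The triple $(39,39,15)$ is excluded by Lemma~\ref{square}.

\subsection{The parameters $(11,23,3)$}

\begin{lem}\label{twelve}
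No $pg(11,23,3)$ has an abelian Singer group.
\end{lem}

\begin{proof}
Here $v=2^{10}$, $k=12$, $r=24$ and $\Delta=32$. The type is rigid, with $x=2$. Since $D$ contains no involution, $G$ has exponent $2^e$ with $e\ge2$. For $\chi\ne1$ we have $|\chi(L_1)|^2+|\chi(L_2)|^2\in\{0,32\}$. The only way to write $32$ as a sum of four squares is $16+16+0+0$. So for $L=L_1$,
\begin{equation}\label{four}
\chi(L)\in4\Z[i]\ \text{ if }\chi^4=1,\qquad \chi(L)\in\{0,\pm4\}\ \text{ if $\chi$ has order $2$}.
\end{equation}
Let $\varphi(g)=g^{2^{e-1}}$. The group $K=\varphi(G)$ is elementary abelian and disjoint from $D$.

Suppose that $e=2$. Then $\varphi$ is injective on $L$. By (\ref{four}), for all $\chi_1,\chi_2,\chi_3\in\widehat G$ the sum
\[
\sum_{g\in L}(\chi_1(g)-1)(\chi_2(g)-1)(\chi_3(g)-1)
\]
is divisible by $4$. A term is $(1+i)^3$ times a unit if $\chi_1(g^2)=\chi_2(g^2)=\chi_3(g^2)=-1$, and it is divisible by $4$ otherwise. So the number of terms of the first kind is even. Regard $K$ as a binary vector space. We have shown that the $12$-set $\varphi(L)$ is orthogonal to all polynomial functions of degree at most $3$ on $K$. But a nonzero word in the dual of the third order Reed--Muller code has weight at least $16$ \cite[Chapter 13]{MS}.

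Suppose that $e\ge3$. Then $2\le|K|\le8$. For $\omega\in K$, let $f(\omega)$ be the number of $g\in L$ with $\varphi(g)=\omega$. Let $\eta$ be a nontrivial character of $K$. The average of $\chi(M)$ over the extensions $\chi$ of $\eta$ to $G$ is $24<\Delta$, so some extension $\chi$ lies in $Z$. As $\chi(L)=0$, the twelve values of $\chi$ on $L$ split into pairs $\{\zeta,-\zeta\}$. Hence the character $\chi'=\chi^{2^{e-2}}$, of order $4$, takes each value an even number of times on $L$. Also $\chi'^2(L)=\eta(f)$. If $\eta(f)=0$, then $\chi'$ is real at exactly six points of $L$, and the real part of $\chi'(L)$ is $2$ modulo $4$, contrary to (\ref{four}). Therefore
\begin{equation}\label{pm}
\eta(f)=\pm4\ \text{ for all }\eta\ne1,\qquad \sum_{\omega\in K}f(\omega)^2=16+\frac{128}{|K|},
\end{equation}
the second equation being Parseval's identity. In particular, $\varphi$ is not constant on $L$.

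Given $\omega\in K$, choose $g_0\in L$ with $\omega'=\omega\varphi(g_0)^{-1}\ne1$. The point $g_0\omega'$ is not on $L$, because $\omega'\notin D$. If $g\in L$ and $\varphi(g)=\omega$, then
\[
g(g_0\omega')^{-1}=(gg_0^{-1})^{1-2^{e-1}}\in D
\]
by Lemma~\ref{basic}, so $g$ is collinear with $g_0\omega'$. Hence $f(\omega)\le\alpha=3$.

It follows that $\sum f(\omega)^2\le36$. By (\ref{pm}), $|K|=8$ and $\sum f(\omega)(3-f(\omega))=4$. So exactly two values $f(\omega_1)$ and $f(\omega_2)$ are not divisible by $3$, and their sum is divisible by $3$. Choose $\eta\ne1$ with $\eta(\omega_1)=\eta(\omega_2)$. Then $3\mid\eta(f)$, contrary to (\ref{pm}).
\end{proof}

\section{A characterization of the van Lint--Schrijver geometry}

Combining the preceding sections, we obtain the main result.

\begin{thm}\label{main}
Let $\cS$ be a proper $pg(s,t,\alpha)$ with an abelian Singer group of order $v$.
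\begin{enumerate}
\item Either $v$ is a prime power, or $v=2^ap^b$ with $p$ an odd prime and $1<2^a<p^b$.
\item If $v$ is a prime power, then either $\cS$ is the van Lint--Schrijver geometry, or $\cS$ has parameters {\rm(\ref{family})} and is not of rigid type.
\item If $\cS$ is of rigid type, and $\alpha$ is even or $v$ is odd or $v$ is a prime power, then $\cS$ is the van Lint--Schrijver geometry.
\item If $s=t$, then $\cS$ is the van Lint--Schrijver geometry.
\end{enumerate}
\end{thm}

\begin{proof}
Part 1 follows from Proposition~\ref{large}. Let $v$ be a prime power. If $\kappa=1$, Lemma~\ref{one} applies. If $\kappa>1$, then $\cS$ is of rigid type, and it is a $pg(5,5,2)$ by Lemmas~\ref{three}, \ref{square} and~\ref{twelve}. By De Winter's theorem \cite{DW} quoted in the introduction, $\cS$ is the van Lint--Schrijver geometry. This proves part 2.

Under the hypotheses of part 3, $v$ is a prime power by part 1 and Proposition~\ref{even}, so part 2 applies. If $s=t$, then $\cS$ is of rigid type and $\alpha$ is even, by Lemmas~\ref{lines} and~\ref{square}. So part 4 follows from part 3.
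\end{proof}

It is proved in \cite{DKNW} that a proper geometry of rigid type with $\alpha\le1000$ is the van Lint--Schrijver geometry or has one of the four parameter sets in Table~\ref{cases}. The last column shows why each of them is impossible.

\begin{table}[H]
\begin{center}\begin{footnotesize}
\begin{tabular}{|c|c|l|}
\hline
$(s,t,\alpha)$ & $v$ & Excluded by\\
\hline\hline
$(11,23,3)$ & $2^{10}$ & Lemma~\ref{twelve}\\
$(39,39,15)$ & $2^{12}$ & Lemma~\ref{square}\\
$(272,272,104)$ & $3^4\cdot7^4$ & Proposition~\ref{large}, since $3^4<7^4$\\
$(2295,4591,615)$ & $2^{14}\cdot7^4$ & Proposition~\ref{large}, since $7^4<2^{14}$\\
\hline
\end{tabular}\end{footnotesize}
\caption{\footnotesize The parameter sets left open in \cite{DKNW}}\label{cases}
\end{center}
\end{table}

\begin{cor}
A proper partial geometry of rigid type other than the van Lint--Schrijver geometry has $t>s$, odd $\alpha>1000$, and $2^ap^b$ points, where $p$ is an odd prime and $1<2^a<p^b$.
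\end{cor}

Thus the conjecture of \cite{DKNW} is equivalent to the uniqueness of the van Lint--Schrijver geometry among proper geometries of rigid type. Our argument does not reach the remaining orders $2^ap^b$, because the parity step in Lemma~\ref{hall} is not available for the prime $2$.

\end{document}
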